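\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}

\title{$P$-log-Sobolev constants are hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, under a standard complexity assumption, $p$-log-Sobolev inequalities with $p\in(0,1)$ have no efficiently checkable characterization on general graphs.
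More precisely, under the randomized Exponential Time Hypothesis, no polynomial-time algorithm approximates the $p$-log-Sobolev constant of a reversible chain on $N$ states within a factor $(\log N)^{1/2-\varepsilon}$.
On the same chains the spectral gap gives a factor $O(\log N)$.
The proof combines multiplicity codes with the joints theorem.
Under the Small-Set Expansion Hypothesis we also exclude constant-factor approximation for every convex edge cost growing faster than that of the modified log-Sobolev inequality. This includes the Bobkov--G\"otze inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Preliminaries}
\subsection{Background}
The best constant in a functional inequality is a supremum over all functions, and one would like to replace it by a quantity that can be evaluated.
In dimension one this is often possible.
Criteria of Hardy type were given by Bobkov--G\"otze~\cite{BG} on the line and by Miclo~\cite{Miclo} in the discrete setting.
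On an arbitrary finite graph the Poincar\'e constant is the inverse of an eigenvalue.
Constants involving the entropy are much less accessible.
Saloff-Coste~\cite[Section 2.2.2]{SC} asked whether the log-Sobolev constant can be computed or estimated.
Faust and Fawzi~\cite{FF} gave a convergent hierarchy of semidefinite programs for it, without a rate of convergence.

In the absence of the chain rule the log-Sobolev inequality has many weaker variants.
Among them are the inequalities of Bobkov--Ledoux~\cite{BL} and Bobkov--G\"otze~\cite{BG}, see also~\cite{BT}, and the $p$-log-Sobolev inequalities, which Mossel--Oleszkiewicz--Sen~\cite{MOS} connected with reverse hypercontractivity.
Polaczyk~\cite{Pol} proved that the latter are pairwise inequivalent for $p\in(0,1]$.
He did so by means of a sufficient condition and a closely related necessary condition for birth-death processes, and he left the question of a full characterization open.

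Here we consider the characterization problem for general reversible chains, and show that for $p<1$ it meets a computational obstruction.
We know of no earlier inapproximability result for these constants.
The closest work concerns expansion of sets.
Raghavendra--Steurer--Tulsiani~\cite{RST} treat the edge expansion profile under the Small-Set Expansion Hypothesis.
Chlamt\'a\v{c}--Dinitz--Makarychev~\cite{CDM} treat bipartite vertex expansion under an average-case conjecture.
Manurangsi~\cite{Man} treats dense subgraphs, and like him we use a reduction of subexponential size.

\subsection{General setup}
A \emph{chain} consists of a set $\Omega$ with $N\ge2$ points, a positive probability measure $\pi$, and symmetric conductances $Q(x,y)\ge0$ whose graph is connected.
The rate of jumps from $x$ to $y$ is $Q(x,y)/\pi(x)$, and the Dirichlet form is
\[
 \calE(f,g)=\sum_{\{x,y\}}Q(x,y)(f(x)-f(y))(g(x)-g(y)).
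\]
We write $\Ent_\pi f=\EE_\pi f\log (f/\EE_\pi f)$.

\begin{definition}
A \emph{cost} is a convex function $H\colon[1,\infty)\to[0,\infty)$ which is comparable to $(t-1)^2$ on $[1,2]$.
For $u\ge v>0$ put $\Psi_H(u,v)=\Psi_H(v,u)=vH(u/v)$.
We denote by $C_H$ the best constant in
\[
 \Ent_\pi f\le C_H\,\calE_H(f),\qquad \calE_H(f)=\sum_{\{x,y\}}Q(x,y)\Psi_H(f(x),f(y)),\qquad f>0.
\]
\end{definition}

The function $\Psi_H$ is homogeneous of degree one.
It is also jointly convex, as it equals $vH(u/v)+uH(v/u)$ when $H$ is extended by zero to $(0,1)$.

Let $p\in(0,1)$ and $p'=p/(p-1)$. Then
\[
 H_p(t)=pp'(t^{1/p}-1)(t^{1/p'}-1)
\]
is a cost, since $H_p(1)=H_p'(1)=0$ and $H_p''(t)=(t^{1/p}+t^{1/p'})/t^2$.
We have $\calE_{H_p}(f)=pp'\calE(f^{1/p},f^{1/p'})$.
Thus $C_p:=C_{H_p}$ is the \emph{$p$-log-Sobolev constant}; in the normalization of~\cite{MOS,Pol} it is $4C_p$.
For $p=1/2$ we obtain the energy $\frac12\sum_{x,y}Q(x,y)(f(x)-f(y))^2/f(x)$ of Bobkov--Ledoux type.
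The cost $t\log^2t$ gives, up to a factor $2$, the Bobkov--G\"otze energy $\sum_{x,y}Q(x,y)f(x)\log^2(f(x)/f(y))$.
The cost $(t-1)\log t$ gives the usual modified log-Sobolev inequality.

Below $c$ and $C$ denote positive constants which may change from line to line and may depend on the fixed costs and exponents.
Every cost satisfies $H(t)\ge c(\sqrt t-1)^2$.
Linearization at $f=1$ and the bound of Diaconis--Saloff-Coste~\cite{DSC} for the log-Sobolev constant therefore give
\begin{equation}\label{eq:gap}
 c\,t_{\rm rel}\le C_H\le C\,t_{\rm rel}\log(1/\min\pi),
\end{equation}
where $t_{\rm rel}$ is the inverse spectral gap.
A criterion of Hardy type, an eigenvalue or a convex program of polynomial size can be evaluated efficiently. This suggests the following form of the characterization problem.

\begin{problem}\label{Pr}
Is there a quantity, computable from the chain in polynomial time, which agrees with $C_p$ up to a factor depending only on $p$?
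\end{problem}

We use two standard hypotheses.
The randomized \emph{Exponential Time Hypothesis} (ETH) states that, for some $a>0$, no randomized algorithm with bounded error decides 3SAT with $n$ clauses in time $O(2^{an})$, cf.~\cite{IPZ}.
The \emph{Small-Set Expansion Hypothesis}~\cite{RS} states that for every $\eta>0$ there is $\delta>0$ for which the following is NP-hard.
Given a regular graph, distinguish the case that some set of measure $\delta$ has edge expansion at most $\eta$ from the case that all such sets have edge expansion at least $1-\eta$.

\section{Main results}
An algorithm \emph{approximates $C_H$ within a factor $K$} if it returns a number in $[C_H,KC_H]$.
Our main result answers Problem~\ref{Pr} in the negative.

\begin{theorem}\label{T:main}
Assume the randomized ETH. Let $p\in(0,1)$ be rational and let $\varepsilon\in(0,1/2)$.
Then there is $\delta>0$ such that no randomized algorithm running in time $\exp(O((\log N)^{1+\delta}))$ approximates $C_p$ within a factor $(\log N)^{1/2-\varepsilon}$.
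This holds even for chains whose masses and conductances are ratios of integers bounded by $N^{C}$.
\end{theorem}

On these chains \eqref{eq:gap} is sharp within a factor $O(\log N)$.
So no efficient estimate can reduce this loss much below its square root.

The second result gives a smaller gap, but it applies to all costs growing faster than $t\log t$. It also allows different costs in the two cases.

\begin{theorem}\label{T:SSE}
Assume the Small-Set Expansion Hypothesis.
Let $H$ and $\widetilde H$ be costs such that $H(t)/(t\log t)\to\infty$ as $t\to\infty$, and let $K>1$.
Then it is NP-hard to distinguish chains with $C_H\le1$ from chains with $C_{\widetilde H}\ge K$.
In particular, it is NP-hard to approximate $C_H$ within any constant factor.
\end{theorem}

Thus, for $0<q<p<1$, even a condition which is necessary for the $p$-log-Sobolev inequality and sufficient for the weaker $q$-log-Sobolev inequality, with uniform constants, cannot be efficiently checkable.

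We deduce Theorem~\ref{T:main} from a result on set systems.
A \emph{system of degree $\Delta$} is a finite set $Y$ with a list $X$ of nonempty subsets, possibly with repetitions, such that every point lies in exactly $\Delta$ members.
For $B\subset Y$ put
\[
 I(B)=\sum_{F\in X:\ |F\cap B|\ge|F|/2}|F|.
\]

\begin{theorem}\label{T:sets}
Assume the randomized ETH, and let $A\ge1$ and $\varepsilon\in(0,1/2)$.
There are $c,\delta>0$ such that no randomized algorithm running in time $\exp(O((\log|Y|)^{1+\delta}))$ solves the following problem.
Write $\kappa=(\log|Y|)^{1/2+\varepsilon}$ and $M=(\log|Y|)^A$.
Given a system of degree $\Delta\le e^\kappa$ whose members have at most $e^\kappa$ points, and an integer $D\in[1,\Delta]$, distinguish between these cases:
\begin{description}
\item[Yes] there is a nonempty $B\subset Y$ with $|B|\le|Y|^{1-c}$, each point of which lies in at least $D$ members contained in $B$;
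\item[No] $I(B)\le D|B|/M$ for all $B\subset Y$ with $|B|\le e^{-\kappa}|Y|$.
\end{description}
\end{theorem}

Entropy sees only the logarithm of the measure of a set.
It is therefore essential that the No case controls sets which are much larger than the set in the Yes case.

\begin{remark}
We do not know whether the exponent $1/2$ in Theorem~\ref{T:main} can be raised to $1$.
Our arguments need a cost growing faster than $t\log t$, so they say nothing about $p\in[1,2]$.
They also do not exclude criteria for special classes of chains, such as birth-death processes.
\end{remark}

\section{Auxiliary results}
\subsection{Long and short edges}
Put $\psi(u,v)=u\log(u/v)-u+v$. Then $\Ent f=\EE\psi(f,\EE f)$, and elementary calculus gives
\begin{equation}\label{eq:psi}
 0\le\psi(u,v)\le C\bigl(1+\log_+(u/v)\bigr)(\sqrt u-\sqrt v)^2.
\end{equation}
In particular, if $\EE f=1$ and $T\ge2$, then
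\begin{equation}\label{eq:split}
 \Ent f\le C\log T\,\EE(\sqrt f-1)^2+\EE\bigl[f\log f;\ f>T\bigr].
\end{equation}

On a long path all costs behave like the classical log-Sobolev energy. This lets us use two kinds of edges.

\begin{lemma}\label{L:long}
Let $\nu$ be a probability measure on a finite set $V$, not necessarily positive, and let $\ell\ge1$ be an integer.
Let $a,b$ be symmetric nonnegative weights on $V$ such that the graph of $a$ is connected. Assume that all data are rational, and put
\[
 \calF_H(f)=\sum_{\{x,y\}}a(x,y)\bigl(\sqrt{f(x)}-\sqrt{f(y)}\bigr)^2+\sum_{\{x,y\}}b(x,y)\Psi_H(f(x),f(y)).
\]
In time polynomial in $\ell$ and the size of the data, one can construct a chain with $|V|\le N\le\ell|V|^2$ such that for every cost $H$,
\[
 c\sup_{1\le f\le\ell^2}\frac{\Ent_\nu f}{\calF_H(f)}\le C_H\le C\Bigl(1+\sup_{f>0}\frac{\Ent_\nu f}{\calF_H(f)}\Bigr).
\]
The suprema are over nonconstant functions, and $c,C$ depend only on $H$.
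\end{lemma}
\begin{proof}
For every pair with $a(x,y)>0$, join $x$ to $y$ by a new path of $\ell$ edges, each of conductance $\ell a(x,y)$.
Add the conductances $b$.
Let $Q_{\min}$ be the least positive conductance, $\zeta=(N\lceil1/Q_{\min}\rceil)^{-2}$ and $\pi=(1-\zeta)\nu+\zeta\nu'$, where $\nu'$ is uniform on all $N$ states.
For $f>0$ with $v=\EE_\pi f$ we have
\begin{equation}\label{eq:mix}
 \Ent_\pi f=(1-\zeta)\Ent_\nu f+(1-\zeta)\psi(\EE_\nu f,v)+\zeta\EE_{\nu'}\psi(f,v).
\end{equation}

Let $1\le f\le\ell^2$ on $V$, and interpolate $\sqrt f$ linearly along the paths.
Consecutive values of $f$ on a path then have ratio at most $4$.
Since $H(t)\le C(\sqrt t-1)^2$ on $[1,4]$, we get $\calE_H(f)\le C\calF_H(f)$.
Together with \eqref{eq:mix} this proves the lower bound.

Now let $f$ be any positive function on the chain.
The bound $H(t)\ge c(\sqrt t-1)^2$ and the Cauchy--Schwarz inequality give $\calF_H(f|_V)\le C\calE_H(f)$.
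They also show that the oscillation $\theta$ of $\sqrt f$ satisfies $\theta^2\le CN\calE_H(f)/Q_{\min}$.
Convexity of $u\mapsto(\sqrt u-\sqrt{\EE_\nu f})^2$ gives $(\sqrt v-\sqrt{\EE_\nu f})^2\le\zeta\theta^2$.
Moreover $f\le Nv/\zeta$.
By \eqref{eq:psi}, the last two terms in \eqref{eq:mix} are at most $C\zeta\log(N/\zeta)\theta^2\le C\calE_H(f)$.
This proves the upper bound.
\end{proof}

\subsection{Separating polynomials by their derivatives}
The next lemma is a form of the lossless expansion of multiplicity codes, due to Kalev and Ta-Shma~\cite{KT}.
We adapt their interpolation argument.

\begin{lemma}\label{L:jets}
Let $w$ be a prime and let $s,k\ge1$ satisfy $sk\le w$.
Let $\mathcal U$ be a nonempty set of univariate polynomials over $\FF_w$ of degree less than $k$, with $w|\mathcal U|<2^s$.
Write $J_x(u)=(u(x),u'(x),\dots,u^{(s-1)}(x))$.
Then there are sets $E_u\subset\FF_w$ with $|E_u|\le sk$ such that $J_x(u)\ne J_x(v)$ for all distinct $u,v\in\mathcal U$ and all $x\notin E_u\cup E_v$.
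\end{lemma}
\begin{proof}
By counting dimensions, some nonzero multilinear polynomial $\Phi_0(y_0,\dots,y_{s-1})$ vanishes at all the points $J_x(u)$.
For multilinear $\Phi$, the polynomial $\Phi[u]=\Phi(u,u',\dots,u^{(s-1)})$ has degree less than $sk\le w$.
Hence $\Phi_0[u]=0$ for all $u\in\mathcal U$.

As long as $\Phi_i$ is not constant, let $y_{j_i}$ be its variable of highest index and put $\Phi_{i+1}=\partial\Phi_i/\partial y_{j_i}$.
This sequence ends with a nonzero constant.
Let $i(u)$ be the first $i$ with $\Phi_{i+1}[u]\ne0$, and let $E_u$ be the zero set of that polynomial.

Suppose that $x\notin E_u\cup E_v$ and $J_x(u)=J_x(v)$.
Then $i(u)=i(v)=i$, since both equal the first $i$ for which $\Phi_{i+1}(J_x(u))\ne0$.
Differentiating the identity $\Phi_i[u]=0$ exactly $n\ge1$ times expresses $\Phi_{i+1}[u]\,u^{(j_i+n)}$ as a polynomial in derivatives of $u$ of lower order.
The same expression holds for $v$.
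By induction all derivatives of $u$ and $v$ agree at $x$.
As their degrees are less than $w$, we get $u=v$.
\end{proof}

\subsection{A joints estimate}
Let $q$ be a prime. An affine subspace $F\subset\FF_q^d$ is \emph{heavy} for a set $B$ if $|F\cap B|>|F|/4$.
We need a variant of the joints theorem of Guth--Katz~\cite{GK}.
The proof is that of Kaplan--Sharir--Shustin~\cite{KSS} and Quilodr\'an~\cite{Qui}.

\begin{lemma}\label{L:joints}
Let $B\subset\FF_q^d$ be nonempty and let $1\le k\le d$.
Suppose that for every $x\in B$, the directions of the heavy affine subspaces through $x$ span a space $T_x$ of dimension at least $k$.
Then $|B|\ge(q/(4d))^k$.
\end{lemma}
\begin{proof}
Work over the algebraic closure $\overline\FF_q$.
Since it is infinite, there is a linear map $\Pi\colon\overline\FF_q^{\,d}\to\overline\FF_q^{\,k}$ such that $\Pi(T_x)$ spans $\overline\FF_q^{\,k}$ for every $x\in B$.
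The polynomials in $k$ variables of degree at most $q/4$ form a space of dimension $\binom{\lfloor q/4\rfloor+k}{k}\ge(q/(4d))^k$.
If the conclusion fails, a nonzero one vanishes on $\Pi(B)$.
Choose such a polynomial $P$ of least degree.

By the Schwartz--Zippel lemma, $P\circ\Pi$ restricts to the zero polynomial on every heavy affine subspace.
Hence $\nabla P(\Pi x)$ annihilates $\Pi(T_x)$, and so it vanishes for all $x\in B$.
By minimality all partial derivatives of $P$ are zero.
Since $\deg P<q$, the polynomial $P$ is a nonzero constant, which is a contradiction.
\end{proof}

\subsection{Two known hardness results}
The first is Dinur's PCP theorem of nearly linear size~\cite{Din}, combined with the standard reduction to bounded occurrence~\cite{PY}.

\begin{theorem}\label{T:PCP}
There are constants $c_0,\gamma_0>0$ and a polynomial-time map with the following properties.
It sends a 3CNF formula with $n_0$ clauses to a 3CNF formula with $n$ variables, $n_0\le n\le n_0(\log n_0)^{O(1)}$, each occurring in at most $c_0$ clauses.
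Satisfiable formulas are sent to satisfiable ones.
Unsatisfiable formulas are sent to formulas in which every assignment violates at least $\gamma_0n$ clauses.
\end{theorem}

By a \emph{weighted graph} we mean a symmetric probability measure $G$ on $U\times U$, where $U$ is finite. We denote its marginal by $\mu$ and write $G(S,S^c)=G(S\times S^c)$.

\begin{theorem}[{\cite[Theorem 3.5]{RST}}]\label{T:RST}
Assume the Small-Set Expansion Hypothesis.
For every integer $q\ge2$, every sufficiently small $\varepsilon>0$ and every $\xi>0$, it is NP-hard to distinguish between these cases for a weighted graph:
\begin{description}
\item[Yes] some $S\subset U$ has $\mu(S)=1/q$ and $G(S,S^c)\le2\varepsilon/q$;
\item[No] every $S\subset U$ has $G(S,S^c)\ge\PP(g\ge\tau,\ g'<\tau)-\xi$, where $g,g'$ are standard Gaussian variables with correlation $1-\varepsilon/2$ and $\PP(g\ge\tau)=\mu(S)$.
\end{description}
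\end{theorem}

\section{Proof of Theorem~\ref{T:sets}}
We first encode a formula by sets of \emph{atoms}, in such a way that few atoms contain many of these sets only if the formula is satisfiable.
We then replace atoms by random vectors and sets by the cosets of their spans.
Lemma~\ref{L:joints} extends the resulting bound from linear subspaces to arbitrary small sets.

Fix an integer $t\ge3/\varepsilon$.
A small constant $\eta>0$ will be fixed in Lemma~\ref{L:cells}.
Implicit constants may depend on $t,\eta,A$.
Take a formula with $n$ variables produced by Theorem~\ref{T:PCP}, with $n$ large.
Choose a prime $w\asymp n^{1/(2t+1)}$.
The grid $\FF_w^t$ has
\[
 m=w^t\ \text{points}\qquad\text{and}\qquad L=tw^{t-1}\ \text{axis-parallel lines}.
\]
We call the latter simply \emph{lines}. Note that $n\ge L^2$.

\subsection{Distributing the formula}
Split the variables into groups of size at most $\lceil n/L\rceil$, one for each line.
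Put $n_1=\lceil4c_0\lceil n/L\rceil/L\rceil=O(n/L^2)$.
Assign the clauses to lines so that, for each line and each group, at most $n_1$ clauses of that line meet that group.
This can be done greedily, because a clause meets at most three groups and each of them excludes at most $L/4$ lines.

The \emph{scope} of a line consists of its group and the variables of its clauses.
It has at most $b=\lceil n/L\rceil+3Ln_1=O(w^{t+2})$ elements.
An ordered pair of assignments to the scopes of lines $\lambda,\lambda'$ is \emph{compatible} if the first satisfies the clauses of $\lambda$ and the two agree on their common variables.

Suppose that the formula is unsatisfiable, and choose an assignment to every scope.
Read each variable from the line of its group. The resulting global assignment violates at least $\gamma_0n$ clauses.
A violated clause of $\lambda$ yields an incompatible pair $(\lambda,\lambda')$ such that the group of $\lambda'$ meets this clause.
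Each pair arises from at most $n_1$ clauses.
Hence, for an absolute constant $\gamma>0$,
\begin{equation}\label{eq:incompatible}
 \text{at least $\gamma L^2$ ordered pairs of lines carry incompatible assignments.}
\end{equation}

\subsection{Tiles and atoms}
Let $s$ be the least integer with $2^s>2Lw$, and let $k=\lfloor\eta w/(2ts)\rfloor$.
Partition $\FF_w$ into $\lceil w/k\rceil$ parts of size at most $k$.
The \emph{type} of a line records its direction and the parts containing its $t-1$ fixed coordinates.
Let $h$ be $b$ times the number of types, and reserve $b$ coordinates of $\FF_w^h$ for each type.

An \emph{atom} is a point $x\in\FF_w^t$ together with an array of elements of $\FF_w^h$ indexed by $\{0,\dots,s-1\}^t$.
A \emph{tile} is a line $\lambda$, say in direction $i$, together with a family of $\FF_w^h$-valued polynomials $u_\beta(x_i)$ of degree less than $k$.
Here $\beta$ ranges over $\{0,\dots,s-1\}^{\{1,\dots,t\}\setminus\{i\}}$.
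The tile has $w$ atoms, one at each $x\in\lambda$, namely
\[
 \bigl(x,\ (u_\beta^{(j)}(x_i))_{\beta,j}\bigr),
\]
where $j\in\{0,\dots,s-1\}$ is the $i$-th entry of the multi-index.
Since $s$ and $w/k$ are $O(\log w)$, there are at most $\exp(w^{t+4})$ tiles and at most $\exp(w^{t+4})$ atoms.

A tile carries an assignment to the scope of its line.
To read it, take the $b$ coordinates of $u_0(0)$ reserved for the type of the line, interpret nonzero values as true, and discard any surplus coordinates.

\begin{lemma}\label{L:tiles}
\begin{enumerate}[label=(\roman*)]
\item Any choice of assignments to the $L$ scopes is carried by $L$ tiles which together have exactly $m$ atoms.
\item Let $\calA$ be a family of tiles which together have at most $(1+\eta)m$ atoms.
Put $a=|\calA|/L$, and let $z$ be the fraction of lines with no tile in $\calA$. Then
\[
 a\le1+3\eta\qquad\text{and}\qquad az\le(t+1)(1-a+5\eta).
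\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The lines of one type, in direction $i$, are indexed by a product of $t-1$ sets of size at most $k$.
So a polynomial independent of $x_i$, of degree less than $k$ in each variable, can take any prescribed constant values on them.
Doing this in every reserved coordinate gives an $\FF_w^h$-valued polynomial $P$.
The tiles $u_\beta=\partial^\beta P|_\lambda$ carry the prescribed assignments.
All those passing through $x$ have the same atom $(x,(\partial^\alpha P(x))_\alpha)$ there.

(ii) Assume first that $a\le2$.
Let $\ell_\lambda$ be the number of tiles of $\calA$ on $\lambda$, and $\ell_{\lambda,x}$ the number of their distinct atoms at $x\in\lambda$.
Let $n_x$ be the number of atoms of all of $\calA$ at $x$.
Clearly $\ell_{\lambda,x}\le\min(\ell_\lambda,n_x)$.

View the tiles of $\calA$ on a fixed line as tuples of scalar polynomials.
A random $\FF_w$-linear combination of the entries separates two given tuples with probability at least $1-1/w$.
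Since $\binom{2L}{2}<w^{2t}$, some $2t$ combinations separate all pairs.
Apply Lemma~\ref{L:jets} to the set of values of each combination.
Each tile then has at most $2tsk\le\eta w$ exceptional points.
Two distinct tiles have distinct atoms at every point which is exceptional for neither.

Consequently, for a uniformly random incident pair $(\lambda,x)$,
\[
 (1-\eta)a\le\EE\ell_{\lambda,x}\le\EE n_x\le1+\eta.
\]
Thus $a\le1+3\eta<2$.
Applying this to a subfamily with $2L$ tiles shows that $a>2$ is impossible.
Moreover,
\[
 \EE|\ell_\lambda-n_x|\le\EE(\ell_\lambda+n_x-2\ell_{\lambda,x})\le1-a+5\eta.
\]

Take independent uniform lines $\lambda,\lambda'$ and a uniform point on each.
Join the two points by changing their coordinates one at a time.
This connects $\lambda$ to $\lambda'$ through $2t+2$ incidences.
The first and last are uniform. Each direction accounts for two of the others, and these are uniform among the incidences in that direction.
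Hence
\[
 2az\le\EE|\ell_\lambda-\ell_{\lambda'}|\le(2t+2)(1-a+5\eta).\qedhere
\]
\end{proof}

A \emph{cell} is an ordered pair of tiles, not necessarily distinct, which carry compatible assignments.
A set of atoms \emph{contains} a cell if it contains the atoms of both tiles.

\begin{lemma}\label{L:cells}
Let $\eta=\eta(t)$ be small enough.
If the formula is satisfiable, some set of $m$ atoms contains at least $L^2$ cells.
Otherwise, every set of at most $(1+\eta)m$ atoms contains at most $(1-\eta)L^2$ cells.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{L:tiles}(i), applied to the restrictions of a satisfying assignment.
For the second, apply Lemma~\ref{L:tiles}(ii) to the family of all tiles whose atoms lie in the given set.
The set contains at most $a^2L^2$ cells, so we may assume that $a\ge1-\eta$.
Then $z\le12(t+1)\eta$.

Select one tile of the family on each occupied line, and give arbitrary assignments to the other lines.
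By \eqref{eq:incompatible}, at least $(\gamma-2z)L^2$ ordered pairs of selected tiles are not cells.
So the number of cells is at most
\[
 \bigl((1+3\eta)^2-\gamma+24(t+1)\eta\bigr)L^2,
\]
which is at most $(1-\eta)L^2$ for small $\eta$.
\end{proof}

If there are fewer than $L^2$ cells in total, the formula is unsatisfiable and we stop. From now on assume otherwise.

\subsection{The set system}
Choose a prime $q\in[2^m,2^{m+1}]$, and put
\[
 d=\lceil(1+\eta/2)m\rceil,\qquad Y=\FF_q^d.
\]
Then $\log|Y|\asymp w^{2t}$, and $\kappa\ge w^{t+5}$ by the choice of $t$.
Let $R=O(\log w)$ be the least integer with $4(1-\eta)^R\le1/M$, and put $D=L^{2R}$.

Give the atoms independent uniform vectors in $Y$.
For an $R$-tuple $e$ of cells, let $V_e$ be the span of the vectors of its atoms.
Let $X$ list all cosets of $V_e$, separately for each $e$.
The degree $\Delta$ is the number of such tuples, so $D\le\Delta\le\exp(2Rw^{t+4})\le e^\kappa$.
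Each member has at most $q^{2wR}\le e^\kappa$ points.

Suppose that the formula is satisfiable.
Let $B$ be the span of the vectors of the $m$ atoms from Lemma~\ref{L:cells}.
It contains $V_e$ for at least $D$ tuples $e$, and $|B|\le q^m\le|Y|^{1/(1+\eta/2)}$.
So we are in the Yes case.

\subsection{The No case}
Suppose that the formula is unsatisfiable.
Let $j$ be the least integer with $q^{j\eta/8}\ge10\exp(w^{t+4})$.
Then $j\log q=O(w^{t+4})$ and $j<d$.
Put $m'=\lfloor(1+\eta)m\rfloor+1$, so that $m'-d\ge\eta m'/8$.
The probability that some subspace of codimension $j$ contains the vectors of $m'$ atoms is at most
\[
 q^{jd}\exp(m'w^{t+4})\,q^{-jm'}\le10^{-m'}.
\]
Assume that this does not happen. By Lemma~\ref{L:cells},
\begin{equation}\label{eq:subspaces}
 \#\{e: V_e\subset T\}\le(1-\eta)^RD\le\frac{D}{4M}\qquad\text{for every subspace $T$ with $\dim T\le d-j$}.
\end{equation}

Let $|B|\le e^{-\kappa}|Y|$.
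Since $\kappa>j\log q+d\log(4d)$, we have $|B|<(q/(4d))^{d-j}$.
By Lemma~\ref{L:joints} and \eqref{eq:subspaces}, every nonempty $B'\subset B$ has a point lying in at most $D/(4M)$ members of $X$ which are heavy for $B'$.

Empty the set $B$ by deleting such points one at a time.
Just before each deletion, count the currently heavy members through the point being deleted.
The total count is at most $D|B|/(4M)$.
A member $F$ with $|F\cap B|\ge|F|/2$ is counted at least $|F|/4$ times.
Hence $I(B)\le D|B|/M$, and we are in the No case.

\subsection{Running time}
The construction takes time $\exp(O(w^{2t}))$.
Put $\delta=1/(4t)$.
An algorithm as in the theorem would decide the original formula with $n_0$ clauses in time
\[
 \exp\bigl(O(w^{2t+1/2})\bigr)=\exp\bigl(O(n^{1-1/(4t+2)})\bigr)=2^{o(n_0)}.
\]
This contradicts the randomized ETH.\qed

\section{Proof of Theorem~\ref{T:main}}
Put $r=1/p>1$.
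Take an instance from Theorem~\ref{T:sets} with $|Y|$ large, with $\varepsilon/2$ in place of $\varepsilon$, and with $A=1+1/(1-p)$.
Let $\omega=1/(\Delta|Y|)$.
Let $\mu$ be the uniform measure on $Y$, and let $\sigma(F)=\omega|F|$. This is a probability measure on $X$.
Choose a power of two $\rho$ such that $2e^\kappa\le\rho\le Ce^\kappa$ and $\rho^{r-1}$ is an integer. Set
\[
 K=\Delta/D,\qquad W=\rho/K\ge1.
\]

Apply Lemma~\ref{L:long} to $V=X\sqcup Y\sqcup\{o\}$, $\nu=\sigma$, $\ell=\Delta|Y|$ and the energy
\begin{equation}\label{eq:F}
 \calF(f)=\EE_\sigma\bigl(\sqrt f-\sqrt{f(o)}\bigr)^2+W\EE_\mu\bigl(\sqrt f-\sqrt{f(o)}\bigr)^2
 +\omega\rho^{1-r}\sum_{F\in X}\sum_{y\in F}\Psi_{H_p}(f(F),f(y)).
\end{equation}
The resulting chain has $|Y|\le N\le|Y|^C$ states, and its weights have the form stated in the theorem.
We will show that $C_p\ge c\log|Y|$ in the Yes case and $C_p\le C\kappa$ in the No case.
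As $\kappa=(\log|Y|)^{(1+\varepsilon)/2}$, this proves the theorem.
Below we use that $H_p(t)\le Ct^r$ for $t\ge1$ and $H_p(t)\ge ct^r$ for $t\ge2$.

\subsection{Lower bound in the Yes case}
Let $V_0\subset X$ consist of the members contained in $B$.
Counting incidences gives $\mu(B)/K\le\sigma(V_0)\le\mu(B)$.
Put $h=1/\sigma(V_0)$, so that $|Y|^c\le h\le\ell$.

In the incidence graph on $X\sqcup Y$, let $V_j$ be the set of vertices at distance $j$ from $V_0$.
Let the volume of a vertex be $\omega$ times its degree. It agrees with $\sigma$ on $X$ and with $\mu$ on $Y$.
All degrees are at most $\rho/2$, so $\vol(V_{j+1})\le(\rho/2)\vol(V_j)$.
Define $u=h\rho^{-j}$ on $V_j$, and $u=0$ on the remaining vertices.
Since $V_1\subset B$, summing geometric series gives
\begin{equation}\label{eq:u}
 \sum_{v}\vol(v)u(v)\le2,\qquad \EE_\mu u\le\frac{2h\mu(B)}{\rho}\le\frac2W.
\end{equation}

Take $f=\max(1,u)$ and $f(o)=1$.
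As $(\sqrt f-1)^2\le u$, the first two terms of \eqref{eq:F} are at most $2$ each.
If $y\in F$ and $f(F)\ne f(y)$, then the larger of these values is a value of $u$, and their ratio is at most $\rho$.
Hence $\Psi_{H_p}(f(F),f(y))\le C\rho^{r-1}(u(F)+u(y))$, and \eqref{eq:u} gives $\calF(f)\le C$.
On the other hand $\EE_\sigma f\le3$, so
\[
 \Ent_\sigma f\ge\sigma(V_0)\,\psi(h,\EE_\sigma f)\ge\log(h/3)-1\ge c\log|Y|.
\]
Lemma~\ref{L:long} yields $C_p\ge c\log|Y|$.

\subsection{Upper bound in the No case}
Let $f>0$ satisfy $\EE_\sigma f=1$, and write $\calF=\calF(f)$.
By Lemma~\ref{L:long} it suffices to prove that $\Ent_\sigma f\le C\kappa\calF$.
Put
\[
 Z=\log(1/\omega),\qquad\Lambda=Z^{1/(r-1)},\qquad\tau_0=16Ze^\kappa,\qquad T=2\Lambda\rho\tau_0.
\]
Then $\log T\le C\kappa$ and $Z\Lambda=Z^{1/(1-p)}\le M$.
On $X$ we have $\log f\le Z$. So $\Ent_\sigma f\le Z$, and we may assume that $\calF\le Z$.

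By the first term of \eqref{eq:F} and the triangle inequality in $L_2(\sigma)$, we have $|\sqrt{f(o)}-1|\le\sqrt{\calF}$. Thus
\begin{equation}\label{eq:var}
 \EE_\sigma(\sqrt f-1)^2\le4\calF,\qquad f(o)\le4Z.
\end{equation}
The second term of \eqref{eq:F} now gives
\begin{equation}\label{eq:Ytail}
 \EE_\mu[f;\ f\ge16Z]\le4\calF/W\le4Z.
\end{equation}
In particular, for $\tau\ge\tau_0$ the set $B_\tau=\{y\in Y:f(y)\ge\tau\}$ has measure at most $e^{-\kappa}$.

For $F\in X$, let $g(F)$ be a median of the values $f(y)$, $y\in F$.
By the No condition,
\[
 \sigma(g\ge\tau)\le\omega I(B_\tau)\le\frac{\mu(B_\tau)}{KM}\qquad(\tau\ge\tau_0).
\]
Integrating and using \eqref{eq:Ytail}, we get
\[
 \EE_\sigma[g;\ g\ge2\tau_0]\le2\int_{\tau_0}^\infty\sigma(g\ge\tau)\,d\tau\le\frac{8\calF}{KMW}=\frac{8\calF}{M\rho}.
\]
Therefore
\begin{equation}\label{eq:tail1}
 \EE_\sigma[f;\ T<f\le\Lambda\rho g]\le8\Lambda\calF/M\le8\calF/Z.
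\end{equation}

If $f(F)>\Lambda\rho g(F)$, then $f(F)/f(y)>\Lambda\rho$ for at least half of the points $y\in F$.
Such a member contributes at least $c\Lambda^{r-1}\sigma(F)f(F)$ to the third term of \eqref{eq:F}. Hence
\begin{equation}\label{eq:tail2}
 \EE_\sigma[f;\ f>\Lambda\rho g]\le C\calF/Z.
\end{equation}
Since $\log f\le Z$ on $X$, the estimates \eqref{eq:tail1} and \eqref{eq:tail2} give $\EE_\sigma[f\log f;\ f>T]\le C\calF$.
Inserting this and \eqref{eq:var} into \eqref{eq:split}, we obtain $\Ent_\sigma f\le C\kappa\calF$.\qed

\section{Proof of Theorem~\ref{T:SSE}}
Theorem~\ref{T:RST} gives no information about very small sets.
We deal with them by adding rare jumps between all pairs of points, which make large values of $f$ expensive, and by passing to a product space.
In this section $c$ and $C$ depend only on $H$ and $\widetilde H$.

\subsection{Construction}
Fix a large integer $q$, and then a rational $\gamma>0$ with $\gamma\widetilde H(q)\le1$.
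By the growth assumption there is $T\ge4$ such that
\begin{equation}\label{eq:T}
 \gamma H(u/2)\ge u\log u\qquad(u\ge T).
\end{equation}
Put $R=\lceil\log T\rceil$.

For the Gaussian pair in Theorem~\ref{T:RST} and $\varepsilon\le1$, differentiation with respect to the correlation gives
\[
 \PP(g\ge\tau,\ g'<\tau)=\frac1{2\pi}\int_{1-\varepsilon/2}^1\frac{e^{-\tau^2/(1+s)}}{\sqrt{1-s^2}}\,ds\ge\frac{\sqrt\varepsilon}{2\pi}\,e^{-\tau^2/2-\varepsilon\tau^2}.
\]
Also $e^{-\tau^2/2}\ge c\,v\sqrt{\log(1/v)}$ whenever $v=\PP(g\ge\tau)\le1/4$.
Choose a small rational $\varepsilon$, depending on $q$ and $T$, and let $\xi=\sqrt\varepsilon\,T^{-2}$.
Then in the No case, with an absolute constant $c$,
\begin{equation}\label{eq:iso}
 G(S,S^c)\ge\sqrt\varepsilon\Bigl(c\,\mu(S)\sqrt{\log(1/\mu(S))}-T^{-2}\Bigr)\qquad\text{whenever }\mu(S)\le1/4.
\end{equation}
Indeed, the right-hand side is negative when $\mu(S)$ is below a threshold depending only on $T$. Above this threshold we can ensure that $\varepsilon\tau^2\le1$.

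For $\varphi>0$ on $U$ define the convex, homogeneous functional
\[
 \calG_H(\varphi)=\frac1\varepsilon\sum_{\{x,y\}}G(x,y)\bigl(\sqrt{\varphi(x)}-\sqrt{\varphi(y)}\bigr)^2+\gamma\sum_{\{x,y\}}\mu(x)\mu(y)\Psi_H(\varphi(x),\varphi(y)).
\]
Apply Lemma~\ref{L:long} to $V=U^R\sqcup\{o\}$, $\nu=\mu^{\otimes R}$, $\ell=q^R$ and
\[
 \calF_H(f)=\sum_{i=1}^R\EE_\nu\calG_{H,i}(f)+R\,\EE_\nu\bigl(\sqrt f-\sqrt{f(o)}\bigr)^2,
\]
where $\calG_{H,i}$ acts on the $i$-th coordinate.
All parameters are constants, so the reduction takes polynomial time.

\subsection{Lower bound in the Yes case}
Let $\varphi=q$ on $S$ and $\varphi=1$ elsewhere.
Then $v=\EE_\mu\varphi\in[1,2]$, $\Ent_\mu\varphi\ge\log q-2$ and $\calG_{\widetilde H}(\varphi)\le3$.
For $f=\varphi^{\otimes R}$ with $f(o)=1$ we get
\[
 \Ent_\nu f=Rv^{R-1}\Ent_\mu\varphi,\qquad\calF_{\widetilde H}(f)\le5Rv^{R-1}.
\]
Hence $C_{\widetilde H}\ge c(\log q-2)$.

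\subsection{Upper bound in the No case}
First consider one coordinate, and let $\EE_\mu\varphi=1$.
Since $\mu(\varphi\le2)\ge1/2$ and $\Psi_H(u,\cdot)$ is non-increasing on $(0,u]$, condition \eqref{eq:T} gives
\begin{equation}\label{eq:high}
 \EE_\mu[\varphi\log\varphi;\ \varphi>T]\le\calG_H(\varphi).
\end{equation}

For the lower levels we use the classical coarea argument which derives log-Sobolev inequalities from Gaussian isoperimetry, cf.~\cite{Led}.
Let $\chi=\min(\varphi,T)$, $J=\EE_\mu\chi\log_+\chi$ and $S_u=\{\chi>u\}$, so that $\mu(S_u)\le1/u$.
Direct integration shows that $\int_4^T\mu(S_u)\log u\,du\ge J-3$.
By \eqref{eq:iso} and the Cauchy--Schwarz inequality,
\begin{align*}
 \sqrt\varepsilon\,\bigl(c(J-3)-1\bigr)&\le\int_4^TG(S_u,S_u^c)\sqrt{\log u}\,du\\
 &\le\sum_{\chi(x)>\chi(y)}G(x,y)(\chi(x)-\chi(y))\sqrt{\log_+\chi(x)}\le2\sqrt{\varepsilon\,\calG_H(\varphi)J}.
\end{align*}
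Thus $J\le C\calG_H(\varphi)+C$.
Combining this with \eqref{eq:high} and \eqref{eq:split}, and using homogeneity, we obtain for all $\varphi>0$
\begin{align}
 \Ent_\mu\varphi&\le C\calG_H(\varphi)+C\EE_\mu\varphi,\label{eq:one}\\
 \Ent_\mu\varphi&\le\calG_H(\varphi)+C\log T\,\EE_\mu\bigl(\sqrt\varphi-\sqrt{\EE_\mu\varphi}\bigr)^2.\label{eq:two}
\end{align}

Now let $f>0$ on $V$ satisfy $\EE_\nu f=1$.
Put $\Theta=\EE_\nu(\sqrt f-1)^2=2(1-\EE_\nu\sqrt f)$.
As in \eqref{eq:var}, we have $R\Theta\le4\calF_H(f)$.
Let $f_i=\EE_\nu[f\mid x_1,\dots,x_i]$, and let $\Ent_i$ and $\EE_i$ act on the $i$-th coordinate.
The chain rule and convexity give
\[
 \Ent_\nu f=\sum_{i=1}^R\EE_\nu\Ent_if_i,\qquad\EE_\nu\calG_{H,i}(f_i)\le\EE_\nu\calG_{H,i}(f).
\]

On the event $\{f_{i-1}>2\}$ we estimate $\Ent_if_i$ by \eqref{eq:one}.
By Jensen's inequality,
\[
 \EE_\nu[f_{i-1};\ f_{i-1}>2]\le C\EE_\nu\bigl(\sqrt{f_{i-1}}-1\bigr)^2\le C\Theta.
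\]
On the event $\{f_{i-1}\le2\}$ we use \eqref{eq:two}. There
\[
 \EE_i\bigl(\sqrt{f_i}-\sqrt{f_{i-1}}\bigr)^2=2\sqrt{f_{i-1}}\bigl(\sqrt{f_{i-1}}-\EE_i\sqrt{f_i}\bigr)\le3\bigl(\sqrt{f_{i-1}}-\EE_i\sqrt{f_i}\bigr).
\]
The last expression is nonnegative everywhere, and its expectations sum over $i$ to $3\Theta/2$.
Altogether,
\[
 \Ent_\nu f\le C\sum_{i=1}^R\EE_\nu\calG_{H,i}(f)+C(R+\log T)\Theta\le C\calF_H(f).
\]
By Lemma~\ref{L:long}, $C_H\le C$ with a constant independent of $q$.

Finally, multiply all conductances by $\lceil C\rceil$.
Then $C_H\le1$ in the No case. In the Yes case $C_{\widetilde H}\ge c(\log q-2)$, which is at least $K$ if $q$ was chosen large enough.\qed

\end{document}
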